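\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof for the largest subcritical component in random graphs of preferential attachment type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:} M\"orters and Schleicher found the polynomial growth exponent of the largest component in a subcritical inhomogeneous random graph of preferential attachment type. We give a short and elementary proof of their theorem. Both the upper and the lower bound come from one exponential supermartingale, attached to an exploration of the graph in which every vertex is weighted by a power of its index. No approximation by branching processes is needed.
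\end{abstract}

\section{Introduction and main results}

In a subcritical configuration model with power-law degrees, the largest component is of the same order as the largest degree, as shown by Janson~\cite{janson}. Networks that grow over time behave differently. For an inhomogeneous random graph modelled on preferential attachment, M\"orters and Schleicher~\cite{MS} proved that the largest subcritical component exceeds the largest degree by a power of the graph size, and they determined the exponent. Their proof couples the graph to killed branching random walks, draws on limit theorems for additive martingales and general branching processes, and joins the local pictures along an embedded Galton--Watson tree. The aim of this note is to obtain the same theorem by a direct argument on the graph.
\medskip

Given $0<\gamma<1$ and $\beta>0$, the \emph{inhomogeneous random graph of preferential attachment type} $\mathscr G_n$ has vertices $1,\ldots,n$, and distinct vertices $i,j$ are joined independently with probability $p_{ij}\wedge 1$, where
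$$p_{ij}=\beta\,(i\vee j)^{\gamma-1}(i\wedge j)^{-\gamma}.$$
In the framework of~\cite{BJR07} it belongs to the kernel $\beta(x\vee y)^{\gamma-1}(x\wedge y)^{-\gamma}$. A giant component exists precisely when $\beta>(\frac14-\frac\gamma2)\vee0$, see~\cite{DM,notes}. Throughout we work in the \emph{subcritical regime}
$$0<\gamma<\tfrac12,\qquad 0<\beta<\tfrac14-\tfrac\gamma2,$$
in which $p_{ij}<1$. We write $S_n(i)$ for the number of vertices in the component of~$i$ and $S_n^{\max}=\max_i S_n(i)$. The growth exponent is read off from the function
$$\psi(t)=\frac{\beta}{t-\gamma}+\frac{\beta}{1-\gamma-t}
=\frac{\beta(1-2\gamma)}{(\frac12-\gamma)^2-(\frac12-t)^2},\qquad \gamma<t\le\tfrac12 .$$
It decreases strictly from $\infty$ to $\psi(\frac12)=4\beta/(1-2\gamma)<1$, and so it takes the value one at a unique point $\rho_-\in(\gamma,\frac12)$. The following is the main result of~\cite{MS}, where it is Theorem~3.

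\begin{theorem}[Largest subcritical component]\label{main}
In the subcritical regime, as $n\to\infty$,
$$\frac{\log S_n^{\max}}{\log n}\longrightarrow
\rho_-=\tfrac12-\sqrt{(\tfrac12-\gamma)^2-\beta(1-2\gamma)}>\gamma
\qquad\text{in probability.}$$
\end{theorem}

To see why this holds, give vertex $j$ the weight $j^{-t}$ and explore a component, replacing one vertex at a time by its undiscovered neighbours. On average a replacement multiplies weight by about $\psi(t)$. If $t>\rho_-$ weight is lost, so the total weight of a component is small. As each vertex weighs at least $n^{-t}$, this is the upper bound. If $t<\rho_-$ weight is gained, except at vertices with index of order~$n$, each of which can lose at most its own weight of order $n^{-t}$. But no weight is left when the exploration ends, so the number of such vertices must be at least of order~$n^t$. The obstacle to this second argument is that some neighbours have been discovered already. We will see that the first argument, with $t=\frac12$, makes their contribution negligible.
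\medskip

In~\cite{MS} the lower bound is derived from a result on single vertices, Theorem~2 there. We do not need this result, but our method also yields it in a few lines, and without the original assumption that $o_n\to\infty$.

\begin{theorem}[Untypically early vertices]\label{early}
In the subcritical regime, if $o_n\in\{1,\ldots,n\}$ satisfies $o_n/n\to0$, then for every $\epsilon>0$,
$$\lim_{n\to\infty}\mathbb P\big(S_n(o_n)\ge (n/o_n)^{\rho_--\epsilon}\big)=1.$$
\end{theorem}

\begin{rem}
Our tools are classical. The exploration goes back to Martin-L\"of~\cite{ML} and Karp~\cite{karp}, and its use with martingales to give short proofs is due to Nachmias and Peres~\cite{NP}. Power weights, notably $j^{-1/2}$, have long served in the study of such graphs, especially for $\gamma=0$, see~\cite{shepp,DK,BJR05}. The function $\psi$ is the Laplace transform of the branching random walk in~\cite{MS}, and our weighted sums are graph versions of the sums used for the upper bound there. What we add is the observation that one inequality, applied with both signs, gives matching bounds.

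Finer results have been obtained by heavier methods. Jorritsma, Maillard and M\"orters~\cite{JMM} use killed branching random walks to find the exact order of $S_n^{\max}$ when $\beta$ approaches its critical value. They remark that their proof can be adapted to fixed subcritical~$\beta$. For percolation on the uniform attachment graph, Banerjee, Bhamidi, van der Hofstad and Ray~\cite{BBHR} prove that the rescaled size of the largest subcritical component converges almost surely, by stochastic approximation and local limits. We do not address these refinements, nor the distributional limit for early typical vertices in~\cite[Theorem~1]{MS}.
\end{rem}

Section~\ref{sec2} contains the complete proof of Theorem~\ref{main}, and Section~\ref{sec3} that of Theorem~\ref{early}. Neither relies on any of the results quoted above.

\section{Proof of Theorem~\ref{main}}\label{sec2}

Let $1\le m\le n$ be integers and $V=\{m,\ldots,n\}$. For Theorem~\ref{main} only the case $m=1$ matters; other values are used in Section~\ref{sec3}. For $A\subset V$ let $\mathscr C(A)$ be the union of the components that meet $A$ in the restriction of $\mathscr G_n$ to~$V$. The \emph{$t$-weight} of a set $B\subset V$ is
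$$w_t(B)=\sum_{j\in B}(m/j)^t .$$
The constants in the next two propositions do not depend on $m$, $n$ or $A$.

\begin{proposition}\label{upper}
For every $\rho_-<t\le\frac12$ there is $c>0$ such that, for all $A\subset V$,
$$\mathbb E\exp\big(c\,w_t(\mathscr C(A))\big)\le \exp\big(w_t(A)\big).$$
\end{proposition}

\begin{proposition}\label{lower}
For every $\gamma<s<\rho_-$ there are $\delta,K>0$ such that, for all $A\subset V$,
$$\mathbb P\big(|\mathscr C(A)|\le (n/m)^s\big)\le K\,w_{1/2}(A)+\exp\big(1-\delta\,w_s(A)\big).$$
\end{proposition}

We prove them in Sections~\ref{secupper} and~\ref{seclower}, after showing how they imply the theorem.
\medskip

For the upper bound take $m=1$, $\rho_-<t\le\frac12$ and $\epsilon>0$. Every vertex $i$ satisfies $w_t(\{i\})\le1$ and $w_t(\mathscr C(\{i\}))\ge n^{-t}S_n(i)$. Proposition~\ref{upper}, Markov's inequality and a union bound over $i$ give
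\begin{equation}\label{ub}
\mathbb P\big(S_n^{\max}\ge n^{t+\epsilon}\big)\le n\exp(1-cn^{\epsilon})\longrightarrow0 .
\end{equation}

For the lower bound fix $\gamma<s<\rho_-$. We need a set of small $\frac12$-weight and large $s$-weight. Let $N$ be a positive integer with $2Nm\le n$, and let $A$ consist of any $\lceil N^{\rho_-}\rceil$ integers from $(Nm,2Nm]$. Then $w_{1/2}(A)\le 2N^{\rho_--1/2}$ and $w_s(A)\ge\frac12N^{\rho_--s}$, so that Proposition~\ref{lower} gives
\begin{equation}\label{seed}
\mathbb P\big(|\mathscr C(A)|\le (n/m)^s\big)\le \eta_N:=2KN^{\rho_--1/2}+\exp\big(1-\tfrac\delta2N^{\rho_--s}\big).
\end{equation}
Since $s<\rho_-<\frac12$ we have $\eta_N\to0$ as $N\to\infty$. Now take $m=1$ and $N=\lceil\log n\rceil$. Then $\mathscr C(A)$ is a union of at most $N$ components of $\mathscr G_n$, whence
\begin{equation}\label{lb}
\mathbb P\big(S_n^{\max}\le n^s/\lceil\log n\rceil\big)\le\eta_{\lceil\log n\rceil}\longrightarrow0 .
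\end{equation}
As $s$ and $t+\epsilon$ can be taken arbitrarily close to $\rho_-$, Theorem~\ref{main} follows from \eqref{ub} and~\eqref{lb}.\qed

\subsection{Proof of Proposition~\ref{upper}}\label{secupper}

We begin with two lemmas that are used for both propositions. Fix $A\subset V$ and explore $\mathscr C=\mathscr C(A)$ as follows. At the start the vertices of $A$ are \emph{discovered}. In each step we \emph{process} the smallest discovered vertex $v$ that has not been processed before. This means that we let $U_v$ be the set of currently undiscovered vertices of $V$, examine the pairs $\{v,j\}$ with $j\in U_v$, and declare the set $R_v\subset U_v$ of neighbours found in this way to be discovered. We stop when all discovered vertices have been processed, which takes at most $n$ steps. At this point the processed vertices are exactly those of $\mathscr C$, the sets $R_v$ partition $\mathscr C\setminus A$, and
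\begin{equation}\label{U}
V\setminus\mathscr C\subset U_v\subset V\qquad\text{for all }v\in\mathscr C .
\end{equation}

\begin{lemma}\label{mart}
For every function $f\colon V\to\mathbb R$, writing $f(B)=\sum_{j\in B}f(j)$,
$$\mathbb E\exp\bigg(\sum_{v\in\mathscr C}\Big[f(v)-\sum_{j\in U_v}p_{vj}\big(e^{f(j)}-1\big)\Big]\bigg)\le e^{f(A)}.$$
\end{lemma}

\begin{proof}
Condition on the exploration before a given step. This determines the vertex $v$ to be processed and the set $U_v$. Every pair examined so far contains a previously processed vertex, so none of the pairs $\{v,j\}$, $j\in U_v$, is among them. The conditional expectation of $e^{f(R_v)}$ is therefore
$$\prod_{j\in U_v}\Big(1+p_{vj}\big(e^{f(j)}-1\big)\Big)\le\exp\Big(\sum_{j\in U_v}p_{vj}\big(e^{f(j)}-1\big)\Big).$$
Hence the product of the factors $\exp\big(f(R_v)-\sum_{j\in U_v}p_{vj}(e^{f(j)}-1)\big)$ over the vertices processed so far, kept constant once the exploration has stopped, is a supermartingale started at one. Its value after $n$ steps has mean at most one. This is the claim, because $\sum_{v\in\mathscr C}f(R_v)=f(\mathscr C)-f(A)$.
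\end{proof}

The second lemma explains the role of $\psi$. In its statement $p_{vv}=\beta/v$ is given by the defining formula, although the graph has no loops.

\begin{lemma}\label{sum}
Let $\gamma<t\le\frac12$ and $v\in V$. Then
\begin{itemize}
\item[(a)] $p_{vj}(v/j)^t\le\beta/j$ for all $j\in V$;
\item[(b)] $\sum_{j\in V}p_{vj}(v/j)^t\le\psi(t)$;
\item[(c)] $\sum_{j\in V}p_{vj}(v/j)^t\ge(1-\delta^{t-\gamma})\,\psi(t)$, if $0<\delta<1$ and $m/\delta\le v\le\delta n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $p_{vj}(v/j)^t=g(j)$, where
$$g(x)=\frac\beta x\Big(\frac xv\Big)^{1-\gamma-t}\ \text{ for }0<x\le v,\qquad
g(x)=\frac\beta x\Big(\frac vx\Big)^{t-\gamma}\ \text{ for }x\ge v.$$
This gives (a). As $g$ is decreasing, the sum over $V$ is at most $\int_0^\infty g=\psi(t)$, which is (b). It is also at least $\int_m^n g$, and under the assumptions of (c),
$$\int_m^n g\ge\int_{\delta v}^{v/\delta}g
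=\frac{\beta\,(1-\delta^{1-\gamma-t})}{1-\gamma-t}+\frac{\beta\,(1-\delta^{t-\gamma})}{t-\gamma}
\ge(1-\delta^{t-\gamma})\,\psi(t),$$
using $1-\gamma-t\ge t-\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{upper}]
As $\psi(t)<1$ there is $0<\lambda\le1$ with $\theta:=(1+\lambda)\psi(t)<1$. Let $f(j)=\lambda(m/j)^t\in[0,\lambda]$, and note that $f(j)=f(v)(v/j)^t$. Since $e^x-1\le(1+\lambda)x$ on $[0,\lambda]$, Lemma~\ref{sum}(b) gives
$$\sum_{j\in U_v}p_{vj}\big(e^{f(j)}-1\big)\le(1+\lambda)f(v)\sum_{j\in V}p_{vj}(v/j)^t\le\theta f(v).$$
By Lemma~\ref{mart} we get $\mathbb E\,e^{(1-\theta)f(\mathscr C)}\le e^{f(A)}\le e^{w_t(A)}$, and the result holds with $c=(1-\theta)\lambda$.
\end{proof}

\subsection{Proof of Proposition~\ref{lower}}\label{seclower}

As $\psi(s)>1$ we can fix $0<\delta<1$ so small that
\begin{equation}\label{delta}
(1-\delta^{s-\gamma})\,\psi(s)-\delta\ge\frac1{1-\delta}.
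\end{equation}
Let $G$ be the event that $w_{1/2}(\mathscr C)\le\delta$. Proposition~\ref{upper} with $t=\frac12$ and Jensen's inequality give $c\,\mathbb E\,w_{1/2}(\mathscr C)\le w_{1/2}(A)$. By Markov's inequality, with $K=1/(c\delta)$,
\begin{equation}\label{good}
\mathbb P(G^{\mathrm c})\le K\,w_{1/2}(A).
\end{equation}
Now let $f(j)=\delta(m/j)^s\in[0,\delta]$. Lemma~\ref{mart}, applied to $-f$, states that
\begin{equation}\label{X}
\mathbb E\exp\Big(\sum_{v\in\mathscr C}X_v\Big)\le e^{-\delta w_s(A)},
\qquad\text{where}\quad X_v=\sum_{j\in U_v}p_{vj}\big(1-e^{-f(j)}\big)-f(v).
\end{equation}
We claim that on $G$ every $v\in\mathscr C$ satisfies $X_v\ge-(m/n)^s$.
\medskip

If $v>\delta n$, then simply $X_v\ge-f(v)\ge-\delta^{1-s}(m/n)^s\ge-(m/n)^s$.
\medskip

If $v\le\delta n$, we use that on $G$,
$$\sum_{j\in\mathscr C}\frac mj\le w_{1/2}(\mathscr C)\le\delta .$$
This implies both $v\ge m/\delta$ and $\sum_{j\in\mathscr C}\beta/j\le\delta$. From \eqref{U}, Lemma~\ref{sum}(a),(c) and \eqref{delta} we obtain
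$$\sum_{j\in U_v}p_{vj}(v/j)^s\ge\sum_{j\in V}p_{vj}(v/j)^s-\sum_{j\in\mathscr C}\frac\beta j
\ge(1-\delta^{s-\gamma})\,\psi(s)-\delta\ge\frac1{1-\delta}.$$
Since $1-e^{-x}\ge(1-\delta)x$ on $[0,\delta]$, it follows that
$$X_v\ge(1-\delta)f(v)\sum_{j\in U_v}p_{vj}(v/j)^s-f(v)\ge0,$$
and the claim is proved.
\medskip

Consequently, if $G$ occurs and $|\mathscr C|\le(n/m)^s$, then $\sum_{v\in\mathscr C}X_v\ge-1$. By \eqref{X} and Markov's inequality this has probability at most $e^{1-\delta w_s(A)}$. Adding \eqref{good} proves the proposition.\qed

\section{Proof of Theorem~\ref{early}}\label{sec3}

As in~\cite{MS}, we start from many neighbours of $o_n$. Fix $s$ with $\gamma\vee(\rho_--\epsilon)<s<\rho_-$, a positive integer $N$, and an integer $\ell\ge2$ with $\beta\ell^\gamma\ge4N$. Put $m=\ell o_n$ and let $n$ be so large that $2Nm\le n$. The number $Z$ of neighbours of $o_n$ in $(Nm,2Nm]$ is a sum of independent Bernoulli variables, with
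$$\mathbb EZ\ge Nm\cdot\beta\,o_n^{-\gamma}(2Nm)^{\gamma-1}\ge\tfrac12\beta\ell^\gamma\ge2N .$$
Chebyshev's inequality gives $\mathbb P(Z<N)\le4/\mathbb EZ\le2/N$. When $Z\ge N$, let $A$ be the set of the first $\lceil N^{\rho_-}\rceil$ of these neighbours. Then $\mathscr C(A)$ lies in the component of~$o_n$. Because $o_n<m$, the edges at $o_n$ are independent of the restriction of $\mathscr G_n$ to $V$. We may therefore condition on them and apply \eqref{seed}, which yields
$$\mathbb P\Big(S_n(o_n)\le\Big(\frac n{\ell o_n}\Big)^{s}\Big)\le\frac2N+\eta_N .$$
As $\ell$ is fixed and $n/o_n\to\infty$, we have $(n/(\ell o_n))^s\ge(n/o_n)^{\rho_--\epsilon}$ for all large $n$. Letting first $n\to\infty$ and then $N\to\infty$ gives the result.\qed

\end{document}
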